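\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\renewcommand{\d}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Tres}{T_{\rm res}}
\newcommand{\Tmut}{T_{\rm mut}}
\newcommand{\Tco}{T_{\rm co}}

\begin{document}
\title[Dormancy and transfer in all parameter regimes]{Dormancy and transfer in bacterial populations: Global stability and invasion in all parameter regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
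\maketitle

\begin{quote}
{\small {\bf Abstract:}
We study the stochastic population model of Blath and T\'obi\'as (2021), in which one trait can escape competition by becoming dormant while the other spreads by horizontal gene transfer. Their invasion theorems give first-order asymptotics when no invasion fitness vanishes, and they leave the stability of the coexistence equilibrium open. We prove that every solution of the limiting dynamical system converges, and that the coexistence equilibrium is globally asymptotically stable whenever each trait can invade the other. We then determine the fate of a single mutant without any non-criticality assumption, as the carrying capacity $K$ tends to infinity.

A mutant with invasion fitness zero fixes with probability asymptotic to $cK^{-1/2}$, asymptotic to $cK^{-1}$, or exponentially small in $K$, according as the transfer rate is below, at, or above an explicit threshold. We identify the constants and the exponential rate. Whenever success is not exponentially unlikely, we also find the limit law of its duration, which is of order $\log K$, $\sqrt K$ or $K$.}
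\end{quote}

\bigskip\noindent{\it MSC 2020.} 60J85, 60J27, 92D25, 34D23.

\medskip\noindent{\it Keywords and phrases.} Dormancy, horizontal gene transfer, Lyapunov function, critical invasion, fixation probability, coexistence.

\section{Introduction}

{\bf Motivation.} Many bacteria can suspend their activity when conditions are bad, and many can pass genes to their contemporaries. Individual-based models of {\em horizontal gene transfer} were analysed in \cite{BCFMT16}, and of competition-induced {\em dormancy} in \cite{BT20}. Blath and T\'obi\'as \cite{BT21} let the two strategies compete. Following the three-phase scheme of Champagnat \cite{C06}, they computed the limiting probability that a single mutant invades, and the duration of the invasion up to an error $o(\log K)$ \cite[Theorems 2.9--2.12]{BT21}.

Two problems remain open there. First, the coexistence equilibrium is expected to be stable when each trait can invade the other, but even local stability is not proved \cite[Remark 2.4]{BT21}. Second, the critical lines, on which an invasion fitness vanishes, are excluded \cite[Section 3.2]{BT21}. The later papers \cite{BPT23,BLT26} on related models also exclude critical parameters. We solve both problems for the model of \cite{BT21}.

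Several of the phenomena that we find are known in other settings. That a supercritical invader follows a deterministic orbit with a random delay was shown in \cite{BHKK15}; see also \cite{BEM22}. Gumbel fluctuations of extinction times go back at least to \cite{B75}. For one-dimensional chains, extinction on the time scale $\sqrt K$ is treated in \cite{DL06,F18}. Bansaye, Belmabrouk, Erny and Girel \cite{BBEG26} recently obtained an invasion probability of order $K^{-1/2}$ for a single-type critical process with cooperation. Their model has no resident population, whereas in ours the whole effect comes from the resident's response to the mutant. Diffusion along a curve of equilibria is the subject of \cite{K91,PQ07,PR17}.

\medskip
The {\bf main questions} of this paper concern arbitrary values of the parameters: a) where do the solutions of the limiting dynamical system go, b) how likely is a single mutant to succeed, in particular when this probability tends to zero, and c) what is the limit law of the time that a successful mutant needs?

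\medskip
{\bf Outline of the paper.} Section~\ref{s:main} introduces the model and states the results. Section~\ref{s:disc} discusses the methods and the parameter regimes. The proofs are in the Appendix. Section~\ref{a:ode} treats the dynamical system, and Section~\ref{a:local} collects estimates near a one-trait equilibrium. Sections~\ref{a:hyp}, \ref{a:crit} and \ref{a:ld} treat the non-critical, the critical and the exponentially unlikely invasions.

\section{Model definition, heuristics, and main results}\label{s:main}

\subsection{The stochastic population model and its limiting dynamical system}

We write $n=(x,y,z)$ for the numbers of active trait 1, dormant trait 1 and trait 2 individuals, divided by the carrying capacity $K$. The process $(N_t)_{t\ge0}$ jumps from $n$ to $n+h/K$ at rate $K\beta_h(n)$, where
\[
\begin{array}{lll}
\text{event}&h&\beta_h(n)\\\hline
\text{birth, trait 1}&(1,0,0)&\lambda_1x\\
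\text{death, active trait 1}&(-1,0,0)&x(\mu+(1-p)(x+z))\\
\text{switch to dormancy}&(-1,1,0)&px(x+z)\\
\text{death, dormant trait 1}&(0,-1,0)&\kappa\mu y\\
\text{resuscitation}&(1,-1,0)&\sigma y\\
\text{transfer}&(-1,0,1)&\tau xz\\
\text{birth, trait 2}&(0,0,1)&\lambda_2z\\
\text{death, trait 2}&(0,0,-1)&z(\mu+x+z).
\end{array}
\]
Here $\lambda_1,\lambda_2,\mu,\sigma,\tau>0$, $\kappa\geq0$ and $p\in(0,1)$. This is the model of \cite{BT21} with competition strength $C=1$. Nothing is lost, because the chain of individual numbers is unchanged when $(K,C,\tau)$ is replaced by $(K/C,1,\tau/C)$. From now on $c$ and $C$ denote positive constants. As in \cite{BT21}, we assume throughout that $\lambda_1>\mu$. Put
\[
a=\lambda_1-\mu,\quad b=\lambda_2-\mu,\quad \delta=\kappa\mu+\sigma,\quad q=\frac{p\sigma}{\delta},\quad \alpha=1+\tau-q,\quad \Delta=\tau(\tau-q).
\]
Thus $q\in(0,1)$ is the probability that an active trait 1 individual hit by competition becomes dormant and later wakes up.

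Let $\Lc$ be the generator of $N$ and $F=\sum_h\beta_hh$. The system $\dot n=F(n)$ reads
\begin{equation}\label{ode}
\begin{aligned}
\dot x&=x(a-x-(1+\tau)z)+\sigma y,\\
\dot y&=px(x+z)-\delta y,\\
\dot z&=z(b-(1-\tau)x-z).
\end{aligned}
\end{equation}
We denote its flow by $\varphi_t$ and use the maximum norm $|\cdot|$. The law of large numbers \cite[Chapter 11]{EK86}, \cite[Chapter 5]{SW95} states that for all $t_0,\eta>0$ and large $K$, uniformly for $N_0$ in a compact set,
\begin{equation}\label{lln}
\P\Big(\sup_{t\le t_0}|N_t-\varphi_t(N_0)|>\eta\Big)\le e^{-cK}.
\end{equation}

\subsection{Equilibria of the dynamical system and their stability}

The one-trait equilibria are
\[
e_1=(\bar x,p\bar x^2/\delta,0),\quad \bar x=\frac a{1-q},\qquad e_2=(0,0,b^+),\quad b^+=\max(b,0).
\]
The \emph{invasion fitness} of trait 2 is $s_2=b-(1-\tau)\bar x$. The invasion fitness $s_1$ of trait 1 is the largest eigenvalue of
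\[
J=\begin{pmatrix}a-(1+\tau)b^+&\sigma\\ pb^+&-\delta\end{pmatrix}.
\]
In \cite{BT21} these are called $\widehat\lambda$ and $\widetilde\lambda$. The other eigenvalue of $J$ is at most $-\delta$, and $\det J=-\delta(a-\alpha b^+)$. Hence $s_1$ has the sign of $a-\alpha b$. Moreover,
\begin{equation}\label{signs}
(a-\alpha b)+\alpha s_2=\bar x\Delta .
\end{equation}
So if one fitness vanishes, the other has the sign of $\tau-q$. A positive equilibrium $e_*$ exists if $s_1s_2>0$, with
\begin{equation}\label{estar}
x_*=\frac{a-\alpha b}{\Delta},\qquad z_*=\frac{(1-q)s_2}\Delta,\qquad y_*=\frac{px_*(x_*+z_*)}\delta.
\end{equation}
We have $s_1=s_2=0$ if and only if $\tau=q$ and $a=b$. In this \emph{neutral case} there is an arc of equilibria joining $e_2$ to $e_1$,
\[
\Gamma=\big\{(x,\;px(a+qx)/\delta,\;a-(1-q)x)\colon 0\le x\le\bar x\big\}.
\]

\begin{theorem}\label{t:ode}
Every nonnegative solution of \eqref{ode} with $x(0)+y(0)>0$ and $z(0)>0$ converges as $t\to\infty$.
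\begin{enumerate}
\item[(i)] If $s_1,s_2>0$, the limit is $e_*$, and all eigenvalues of $DF(e_*)$ have negative real part.
\item[(ii)] If $\{i,j\}=\{1,2\}$, $s_j\ge0\ge s_i$ and $(s_1,s_2)\ne(0,0)$, the limit is $e_j$.
\item[(iii)] If $s_1,s_2<0$, the limit is $e_1$, $e_2$ or $e_*$. The first two are asymptotically stable. The third is a saddle with a one-dimensional unstable manifold, whose branches lead to $e_1$ and $e_2$.
\item[(iv)] If $s_1=s_2=0$, the limit is a point of $\Gamma$.
\end{enumerate}
\end{theorem}

\subsection{Heuristics of invasion and fixation, and the limiting objects}\label{s:heur}

Let $\{i,j\}=\{1,2\}$ and $e_i\neq0$.

{\em Branching processes.} While trait $j$ is rare near $e_i$, its numbers resemble the branching process $\widehat N^j$ obtained by freezing the per-capita rates at $e_i$. Unless stated otherwise, it starts from one active individual. Its size is best measured by
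\[
l_1(n)=x+\frac{\sigma}{\delta+s_1}\,y,\qquad l_2(n)=z,
\]
since $e^{-s_jt}l_j(\widehat N^j_t)$ is a martingale. A stay in dormancy that ends in resuscitation only delays reproduction, so the survival probabilities are
\[
\varrho_1=\frac{(a-\alpha b)^+}{\lambda_1},\qquad \varrho_2=\frac{s_2^+}{\lambda_2+\tau\bar x}.
\]
If $s_j>0$, the martingale converges to a limit that is a.s.\ positive on survival \cite[Chapter V]{AN72}. Let $W$ have the law of this limit given survival. In this case $e_i$ has a one-dimensional unstable manifold. Its branch in the orthant is a solution $\psi$ of \eqref{ode}, which we normalise by $l_j(\psi(t))\sim e^{s_jt}$ as $t\to-\infty$. If $s_j>0>s_i$, we also set
\[
c_\psi=\lim_{t\to\infty}e^{|s_i|t}\,l_i(\psi(t)),\qquad c_\dagger=\lim_{t\to\infty}e^{|s_i|t}\,\P(\widehat N^i_t\ne0).
\]
Both limits lie in $(0,\infty)$; see Section~\ref{a:hyp}.

{\em One vanishing fitness.} If $s_j=0$, the resident adjusts to the rare trait, and $l_j$ has drift about $\gamma_jl_j^2$ and infinitesimal variance about $v_jl_j/K$. With $\nu=1+qb/\delta$, the coefficients are
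\begin{equation}\label{gammav}
\gamma_1=-\frac{\Delta}{\nu^2},\quad v_1=\frac{2\lambda_1}{\nu},\qquad \gamma_2=-\frac{\Delta}{1-q},\quad v_2=2(\mu+\bar x).
\end{equation}
Drift and noise balance when there are about $\sqrt K$ individuals. This leads to the generators $\frac12u\partial_u^2\pm u^2\partial_u$ on $(0,\infty)$. Let $\zeta_-$ be the extinction time of the diffusion with the minus sign, started from $+\infty$; it is finite \cite{L05}. Let $\zeta_+$ be the explosion time of the diffusion with the plus sign, conditioned to explode and started from $0$.

{\em The neutral case.} Parametrise $\Gamma$ as $e(u)$, $u\in[0,1]$, with $x$ affine in $u$, $e(0)=e_i$ and $e(1)=e_j$. Define $Y$ near $\Gamma$ by $\lim_{t\to\infty}\varphi_t(n)=e(Y(n))$, and put
\begin{equation}\label{AB}
A(u)=\sum_h\beta_h\,(h\cdot\nabla Y)^2\Big|_{e(u)},\qquad B(u)=\frac12\sum_h\beta_h\;h\cdot(\nabla^2Y)h\Big|_{e(u)}.
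\end{equation}
These are rational functions of $u$, obtained by solving linear equations (Section~\ref{a:arc}). Let $\zeta_0$ be the time at which the diffusion with generator $\frac12A\partial_u^2+B\partial_u$ hits $1$, when it is conditioned to do so and started from $0$. Put $d_1=1/(\nu\bar x)$ and $d_2=1/a$.

The conditioned laws have a concrete description. Let $\Gc$ be one of the above generators, acting on $(0,u_\infty)$, and let $U_\theta$ solve
\begin{equation}\label{Utheta}
\Gc U_\theta=\theta U_\theta,\qquad U_\theta(0)=0,\quad U_\theta'(0)=1.
\end{equation}
Then $\zeta_+$ and $\zeta_0$ have Laplace transform $U_0(u_\infty)/U_\theta(u_\infty)$, $\theta\ge0$.

{\em Large deviations.} The action of an absolutely continuous path $\mathbf n$ is
\[
\mathcal I(\mathbf n)=\int\sup_{\theta\in\R^3}\big[\theta\cdot\dot{\mathbf n}-H(\mathbf n,\theta)\big]\d t,\qquad H(n,\theta)=\sum_h\beta_h(n)(e^{\theta\cdot h}-1).
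\]
Let $\Vc_\eta$ be the infimum of $\mathcal I$ over paths in $(0,\infty)^3$, of any finite duration, that start within distance $\eta$ of $e_i$ and end with trait $i$ at total density at most $\eta$. Put $\Vc=\lim_{\eta\downarrow0}\Vc_\eta$; the limit exists by monotonicity.

\subsection{Statement of the main results}

Let $\{i,j\}=\{1,2\}$ and $e_i\ne0$. We assume that the population initially contains exactly one individual of trait $j$, the \emph{mutant}, which is active, and that $N_0\to e_i$ as $K\to\infty$. No rate of convergence is required. Let $\Tres$ and $\Tmut$ be the extinction times of traits $i$ and $j$, and let $\Fix=\{\Tres<\Tmut\}$. If $e_*$ exists, we put, for $\beta>0$,
\[
\Tco=\inf\{t\colon|N_t-e_*|\le\beta\},\qquad t_\beta=\inf\{t\in\R\colon|\psi(t)-e_*|\le\beta\}.
\]
Let $G$ be a standard Gumbel variable independent of $W$. We write $\Rightarrow$ for convergence in law as $K\to\infty$.

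\begin{theorem}\label{t:main}
Exactly one of the following cases occurs.
\begin{enumerate}
\item[(a)] $s_j>0$ and $s_i>0$. For all but countably many small $\beta>0$, the event $\{\Tco<\Tres\wedge\Tmut\}$ has limiting probability $\varrho_j$, and given this event,
\[
\Tco-\frac{\log K}{s_j}\Rightarrow t_\beta-\frac{\log W}{s_j}.
\]
Further, for each $\eta>0$ there is $c>0$ such that, with conditional probability tending to one, $|N_t-e_*|\le\eta$ for all $t\in[2s_j^{-1}\log K,e^{cK}]$.
\item[(b)] $s_j>0>s_i$. Then $\P(\Fix)\to\varrho_j$, and given $\Fix$,
\[
\Tres-\Big(\frac1{s_j}+\frac1{|s_i|}\Big)\log K\Rightarrow-\frac{\log W}{s_j}+\frac{G+\log(c_\dagger c_\psi)}{|s_i|}.
\]
\item[(c)] $s_j>0=s_i$. Then $\P(\Fix)\to\varrho_j$, and given $\Fix$,
\[
\Tres\sqrt{v_i|\gamma_i|/K}\Rightarrow\zeta_-.
\]
\item[(d)] $s_j=0>s_i$. Then
\[
\P(\Fix)\sim2\sqrt{\frac{\gamma_j}{\pi v_jK}},\qquad\text{and given }\Fix,\quad \Tres\sqrt{v_j\gamma_j/K}\Rightarrow\zeta_+.
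\]
\item[(e)] $s_j=s_i=0$. Then
\[
\P(\Fix)\sim\frac{d_j}{K}\Big(\int_0^1e^{-\int_0^u2B/A}\,\d u\Big)^{-1},\qquad\text{and given }\Fix,\quad \frac{\Tres}K\Rightarrow\zeta_0.
\]
\item[(f)] $s_j<0$, or $s_j=0<s_i$. For each $\eta>0$, the probability that trait $j$ ever reaches density $\eta$ is at most $e^{-cK}$ for large $K$, and
\[
\lim_{K\to\infty}K^{-1}\log\P(\Fix)=-\Vc\in(-\infty,0).
\]
\end{enumerate}
In cases {\rm(b)--(e)}, given $\Fix$, we have $N_{\Tres}\to e_j$ in probability.
\end{theorem}

The last assertion shows that $\Tres$ agrees, with conditional probability tending to one, with the hitting time of the fixation set used in \cite{BT21}. We say that the invasion \emph{fails} if $\Tco\ge\Tres\wedge\Tmut$ in case (a), and if $\Fix$ does not occur in the other cases.

\begin{theorem}\label{t:fail}
In all cases, given failure, $\Tmut$ converges in law to the extinction time of $\widehat N^j$ conditioned on extinction, and $N_{\Tmut}\to e_i$ in probability.
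\end{theorem}

\begin{remark}[Answers to the main questions]
Theorem~\ref{t:ode} answers a). The answers to b) and c) are summarised below by the order of the probability of success and the order of its duration.
\[
\begin{array}{c|ccc}
&s_i>0&s_i=0&s_i<0\\\hline
s_j>0&1;\ \log K\ \text{(coexistence)}&1;\ \sqrt K&1;\ \log K\\
s_j=0&e^{-(\Vc+o(1))K}&K^{-1};\ K&K^{-1/2};\ \sqrt K\\
s_j<0&e^{-(\Vc+o(1))K}&e^{-(\Vc+o(1))K}&e^{-(\Vc+o(1))K}
\end{array}
\]
The theorems of \cite{BT21} concern the four corners of this table.
\end{remark}

\section{Discussion of methods and parameter regimes}\label{s:disc}

\subsection{Methods}
The key to Theorem~\ref{t:ode} is the variable $m=y+px/(1+\tau)$. Dormancy induced by trait 2 and the loss of active trait 1 individuals to trait 2 are both proportional to $xz$, and in $m$ they cancel. The system becomes tridiagonal. We then extend two classical Lyapunov functions for Lotka--Volterra systems: Volterra's (see \cite{G77}) when $\tau>q$, and MacArthur's \cite{M70} when $\tau\le q$. For $\tau<1$ the new system is also monotone, of the kind studied in \cite{S84}. Convergence from certain special initial conditions is stated in \cite[Proposition C.3 and Lemma D.4]{BT21}; we do not use these statements.

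In the critical cases we need the relative size of a probability that tends to zero, and weak convergence does not provide it. We use the perturbed test function method to build sub- and supersolutions whose errors are proportional to the size of the rare population. They therefore remain accurate down to a single individual.

\subsection{The critical lines}
Consider the $(\lambda_1,\lambda_2)$-plane with the other parameters fixed. By \eqref{signs}, the lines $s_1=0$ and $s_2=0$ coincide only if $\tau=q$. (This corrects \cite[Remark 2.7]{BT21}, where the two fitnesses are said to vanish together.) If $\tau<q$, the lines bound the region of founder control. A critical mutant then becomes fitter as it spreads, and case (d) applies. If $\tau>q$, they bound the region of stable coexistence. A critical trait then inhibits itself: as a mutant it is in case (f), and as a former resident it disappears slowly, as in case (c).

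We keep the parameters fixed as $K\to\infty$, so we do not describe the crossover between neighbouring entries of the table. In case (f) we obtain the exponential rate in variational form, but no prefactor.

\appendix
\section{The dynamical system: proof of Theorem~\ref{t:ode}}\label{a:ode}

\subsection{Boundedness, equilibria and linearisation}
Let $S(n)=x+c_0y+z$ with $1<c_0<1/p$. For a small fixed $\theta_0>0$, the table of rates gives
\[
H(n,\theta_0\nabla S)\le C(x+z)-c(x+z)^2-cy.
\]
Hence there is $L_0$ such that
\begin{equation}\label{S}
\theta_0\,F\cdot\nabla S\le H(n,\theta_0\nabla S)<0\qquad\text{whenever }S(n)\ge L_0.
\end{equation}
In particular, nonnegative solutions are bounded. Put
\[
g_1=a-(1-q)x-\alpha z,\qquad g_2=b-(1-\tau)x-z.
\]
Then
\begin{equation}\label{lv}
\delta\dot x+\sigma\dot y=\delta xg_1,\qquad\dot z=zg_2.
\end{equation}
The equilibria are thus given by $xg_1=zg_2=0$ and $\delta y=px(x+z)$. Since $(1-q)-\alpha(1-\tau)=\Delta$, the only nonnegative ones are $0$, $e_1$, $e_2$, the point $e_*$ if $s_1s_2>0$, and the points of $\Gamma$ in the neutral case.

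At a positive equilibrium,
\[
DF=\begin{pmatrix}-x-q(x+z)&\sigma&-(1+\tau)x\\p(2x+z)&-\delta&px\\(\tau-1)z&0&-z\end{pmatrix}.
\]
Its characteristic polynomial is $\lambda^3+k_2\lambda^2+k_1\lambda+k_0$, where
\begin{equation}\label{char}
\begin{gathered}
k_2=\delta+(1+q)(x+z),\qquad k_0=\delta\Delta xz,\\
k_1=\delta((1-q)x+z)+qz(x+z)+\tau^2xz.
\end{gathered}
\end{equation}
If $\Delta>0$, then $k_2k_1>\delta\tau^2xz>k_0>0$, so all roots have negative real part by the Routh--Hurwitz criterion. If $\Delta<0$, there is a positive root, and the other two have negative sum and positive product. If $\Delta=0$, there is a simple root $0$ and two roots with negative real part. By continuity, \eqref{char} and this last statement also hold at the ends of $\Gamma$.

At $e_1$, and at $e_2$ if $b>0$, the matrix $DF$ is block triangular, and the block of the trait that is present is stable. Indeed, at $e_1$ it has trace $-\delta-(1+q)\bar x$ and determinant $\delta(1-q)\bar x$, and at $e_2$ it equals $-b$. The other block is $s_2$, respectively $J$. This proves the assertions of Theorem~\ref{t:ode} on local stability.

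\subsection{The neutral arc}\label{a:arc}
We use the following theorem \cite{F83,Fe79}. Suppose that a smooth vector field on an open subset of $\R^d$ vanishes on a smooth $k$-dimensional manifold, and that its derivative has $d-k$ eigenvalues with negative real part at each point of the manifold. Then the points whose orbits converge to a point of the manifold form an open neighbourhood of it, on which the limit map is smooth.

In the neutral case we apply this to $\Gamma$, slightly prolonged in $\R^3$. We obtain a smooth limit map $\Pi=e\circ Y$ with $F\cdot\nabla Y=0$. By invariance, $Y=0$ where trait $j$ is absent and $Y=1$ where trait $i$ is absent. For a smooth function $\Phi$ we apply the theorem again, after adding a fourth coordinate with velocity $\Phi-\Phi\circ\Pi$. This shows that
\begin{equation}\label{chi}
\chi_\Phi=\int_0^\infty(\Phi\circ\varphi_t-\Phi\circ\Pi)\,\d t\quad\text{is smooth, and}\quad F\cdot\nabla\chi_\Phi=\Phi\circ\Pi-\Phi .
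\end{equation}
Differentiating $F\cdot\nabla Y=0$ and $Y(e(u))=u$ gives, at $e(u)$,
\begin{gather*}
DF^\top\nabla Y=0,\qquad e'\cdot\nabla Y=1,\\
DF^\top\nabla^2Y+\nabla^2Y\,DF=-\sum_k\partial_kY\,\nabla^2F_k,\qquad e'\cdot(\nabla^2Y)e'=-e''\cdot\nabla Y.
\end{gather*}
These linear equations have a unique solution, because $0$ is a simple eigenvalue of $DF$ and the other eigenvalues have negative real part. Hence $A$ and $B$ are rational and have no poles on $[0,1]$.

The first line shows that $\nabla Y(e_i)$ is a multiple of $\nabla l_j$. Evaluating $l_j$ along $\Gamma$ identifies the factor as $d_j$. Since $Y$ vanishes where trait $j$ is absent,
\begin{equation}\label{Yl}
Y=d_jl_j\,(1+O(|n-e_i|)),\qquad\text{and likewise}\qquad 1-Y=d_il_i\,(1+O(|n-e_j|)).
\end{equation}
It follows that $A$ is positive on $(0,1)$ and has simple zeros at both ends, and that $B(0)=B(1)=0$.

\subsection{A change of variables}
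Put $k=p/(1+\tau)$, $m=y+kx$ and $\delta'=\delta-k\sigma>0$. Let
\[
f(x)=kx(a+\delta'+\tau x),
\]
which is an increasing bijection of $[0,\infty)$. The terms in $xz$ cancel in $\dot y+k\dot x$, and \eqref{ode} becomes
\begin{equation}\label{tri}
\dot m=f(x)-\delta'm,\qquad\dot x=x(a-k\sigma-x-(1+\tau)z)+\sigma m,\qquad\dot z=zg_2.
\end{equation}
Define $w=w(m)$ by $f(w)=\delta'm$. Since $\delta x+\sigma y=\delta'x+\sigma m$, \eqref{lv} gives
\begin{equation}\label{key}
\dot m=f(x)-f(w),\qquad\delta'\dot x=\delta xg_1-\sigma(f(x)-f(w)),\qquad\dot z=zg_2.
\end{equation}
Along the solutions considered in Theorem~\ref{t:ode}, all these variables are positive for $t>0$.

\subsection{Strong transfer: $\tau>q$}
By \eqref{signs}, at least one fitness is positive. Let $(x^\circ,z^\circ)$ be $(\bar x,0)$ if $s_2\le0$, $(0,b)$ if $s_1\le0$, and $(x_*,z_*)$ otherwise. At this point, $g_1,g_2\le0$ and $x^\circ g_1=z^\circ g_2=0$. Choose $\vartheta>0$ such that the form
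\[
\mathcal Q(u_1,u_2)=(1-q)u_1^2+(\alpha+\vartheta(1-\tau))u_1u_2+\vartheta u_2^2
\]
is positive definite. For $\tau\ne1$ we can take $\vartheta=\alpha/|1-\tau|$: the mixed term vanishes if $\tau>1$, and definiteness is equivalent to $\Delta>0$ if $\tau<1$. For $\tau=1$ any large $\vartheta$ will do. The function
\[
V=\delta'(x-x^\circ\log x)+\sigma\int_1^m\Big(1-\frac{x^\circ}{w(m')}\Big)\d m'+\vartheta\delta(z-z^\circ\log z)
\]
is bounded below. By \eqref{key} and the monotonicity of $f$,
\begin{align*}
\dot V&=\delta\big[(x-x^\circ)g_1+\vartheta(z-z^\circ)g_2\big]+\sigma x^\circ\Big(\frac1x-\frac1w\Big)(f(x)-f(w))\\
&\le-\delta\,\mathcal Q(x-x^\circ,z-z^\circ).
\end{align*}
So $(x-x^\circ)^2+(z-z^\circ)^2$ is integrable in time. It is also Lipschitz, hence tends to zero. The equation for $y$ then shows that $y$ converges too. This proves the theorem for $\tau>q$.

The same computation with $x^\circ=\bar x$ and without the $z$-term shows, for any $\tau$, that the nonzero solutions with $z=0$ tend to $e_1$.

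\subsection{Weak transfer: $\tau\le q$}
Now $\tau<1$. Let $\vartheta=\alpha/(1-\tau)$ and
\[
E=\sigma\int_w^x\frac{f(u)-f(w)}u\,\d u-\delta\Big[ax-\frac{1-q}2x^2-\alpha xz+\vartheta\Big(bz-\frac{z^2}2\Big)\Big].
\]
The integral is nonnegative, so $E$ is bounded below along the solution. By \eqref{key},
\[
\partial_xE=-\delta'\dot x/x,\qquad\partial_zE=-\vartheta\delta\dot z/z,\qquad\partial_mE=-\sigma\delta'\log(x/w).
\]
Since the solution is bounded,
\[
\dot E=-\delta'\frac{\dot x^2}x-\vartheta\delta\frac{\dot z^2}z-\sigma\delta'(f(x)-f(w))\log\frac xw\le-c(\dot x^2+\dot z^2+\dot m^2).
\]
As above, it follows that $\dot n\to0$. The $\omega$-limit set is therefore a connected set of equilibria. It is a single point, except possibly in the neutral case, when it may lie in $\Gamma$. Then the solution converges by Section~\ref{a:arc}.

By \eqref{lv}, $\delta x+\sigma y$ increases near $0$, and also near $e_2$ if $s_1>0$. Similarly, $z$ increases near $e_1$ if $s_2>0$. These points therefore cannot be the limit. If $s_j=0>s_i$, then $\tau<q$ and $\gamma_j>0$. The function $Y_-$ of Lemma~\ref{l:nf} below, which vanishes at $e_i$, is then positive and increasing near $e_i$. So $e_i$ is not the limit either. By \eqref{signs}, this covers all cases with $\tau\le q$.

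It remains to identify the unstable branches in (iii). In the variables $(m,x,-z)$, the Jacobian of \eqref{tri} has nonnegative off-diagonal entries, and it is irreducible at $e_*$. The unstable eigenvector is therefore positive. The velocity along an orbit solves the variational equation, which preserves the positive cone. So $x$ increases along one branch for all times, and $z$ increases along the other. Their limits can only be $e_1$ and $e_2$. \qed

\section{Estimates near a one-trait equilibrium}\label{a:local}

Let $e\in\{e_1,e_2\}$ be nonzero. We call the trait absent at $e$ \emph{rare}, and drop its index from $s,l,\gamma,v$ and $\widehat N$. Let $T_0$ be its extinction time. Write $\xi=n-e$. Let $M$ be the coordinates of the rare trait and $R$ the remaining coordinates of $\xi$. In the orthant, $l\asymp|M|$. We use the following facts repeatedly. The field $F$ is tangent to the \emph{face} $\{M=0\}$, the jumps that change $M$ have $\beta_h=O(l)$, and a smooth function that vanishes on the face is $O(l)$, as are its derivatives along the face.

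Since the block of $DF(e)$ belonging to $R$ is stable, there is a positive definite quadratic form $Q=Q(R)$ such that, near $e$,
\begin{equation}\label{Q}
F\cdot\nabla Q\le-\tfrac12|R|^2+C|R|\,l .
\end{equation}
Fix $\Lambda$ so large that the right-hand side is negative when $l\le\eps$ and $Q\ge\Lambda\eps^2/2$. Define the following subsets of the orthant:
\[
D_\eps=\{l\le\eps,\ Q\le\Lambda\eps^2\},\qquad D'_\eps=\{l\le\eps/2,\ Q\le\Lambda\eps^2/2\}.
\]
On $D_\eps$ we have $|\xi|\le C\eps$. Let $T_\eps$ be the first time at which $M=0$ or $N\notin D_\eps$. Throughout, $\eps$ is small and $K$ is large depending on $\eps$. Constants do not depend on $\eps$, except for $c$ in bounds of the form $e^{-cK}$.

\subsection{Two general lemmas}
\begin{lemma}\label{l:bar}
Let $\Phi$ be smooth near a compact subset $\mathcal K$ of the orthant, and let $\Phi_1<\Phi_2$. Assume that $F\cdot\nabla\Phi<0$ on $\mathcal K\cap\{\Phi_1\le\Phi\le\Phi_2\}$ and that $\Phi(N_0)\le\Phi_1$. If $T$ is an integrable stopping time with $N_t\in\mathcal K\cap\{\Phi\le\Phi_2\}$ for $t<T$, then
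\[
\P(\Phi(N_T)>\Phi_2)\le e^{-cK}(1+\E T).
\]
\end{lemma}
\begin{proof}
For $f=e^{\theta K\Phi}$ we have $\Lc f\le Kf\,(\theta F\cdot\nabla\Phi+C\theta^2+C/K)$. For small $\theta>0$ this is nonpositive where $\Phi_1\le\Phi\le\Phi_2$, and at most $CKe^{\theta K\Phi_1}$ where $\Phi<\Phi_1$. Apply Dynkin's formula and Markov's inequality.
\end{proof}

\begin{lemma}\label{l:couple}
Suppose that $N_0\to e$ and that $KM_0$ is a fixed vector. For each $t_0$, we have $\sup_{t\le t_0}|N_t-e|\to0$ in probability, and $KM$ can be coupled to $\widehat N$ so that they agree on $[0,t_0]$ with probability tending to one.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{lln}. For the second, let the two processes jump together at the smaller of their rates. While they agree and $|\xi|\le\eta$, they separate at a rate of at most $C\eta|\widehat N_t|$. Since $\E\int_0^{t_0}|\widehat N_t|\d t<\infty$, we may let $\eta\downarrow0$.
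\end{proof}

\subsection{A normal form at criticality}
In this subsection $s=0$. Let $r$ be the null vector of $DF(e)$ with $l(r)=1$, and put $\xi^\perp=\xi-l(\xi)r$. The function $P=F\cdot\nabla l$ is a quadratic form in $\xi$ that vanishes on the face. Let $V(M)$ be the linear part at $e$ of $\sum_h\beta_hl(h)^2$. We claim that
\[
P(r)=\gamma,\qquad V(r)=v,
\]
with $\gamma$ and $v$ as in \eqref{gammav}.

If trait 2 is rare, then $P=zg_2$, $r_z=1$ and $r_x=-\alpha/(1-q)$. This gives $P(r)=-\Delta/(1-q)$. The birth and death rates both equal $\mu+\bar x$, which gives $V(r)=v_2$. If trait 1 is rare, then $P=xg_1$ and $r=\nu^{-1}(1,pb/\delta,\tau-1)$, which gives $P(r)=-\Delta/\nu^2$. With $\phi=\sigma/\delta$, and since $\alpha b=a$,
\begin{align*}
\nu V(r)&=\lambda_1+\mu+(1-p+\tau)b+pb(1-\phi)^2+\frac{pb}\delta\big(\kappa\mu\phi^2+\sigma(1-\phi)^2\big)\\
&=\lambda_1+\mu+\alpha b=2\lambda_1 .
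\end{align*}

\begin{lemma}\label{l:nf}
If $\gamma\ne0$, there are smooth functions $Y_\pm=l(1+O(|\xi|))$ such that, near $e$, $|F\cdot\nabla Y_\pm|\le Cl|\xi|$ and
\begin{equation}\label{nf}
\pm\big(F\cdot\nabla Y_\pm-\gamma Y_\pm^2\big)\le Cl^3-l|\xi^\perp|^2 .
\end{equation}
In particular, $F\cdot\nabla Y_-\ge\gamma l^2/2$ if $\gamma>0$, and $F\cdot\nabla Y_+\le\gamma l^2/2$ if $\gamma<0$.
\end{lemma}
\begin{proof}
The form $P-\gamma l^2$ vanishes on $\R r$ and on the face. Since $e^{tDF(e)}\xi\to l(\xi)r$ exponentially fast,
\[
\chi(\xi)=\int_0^\infty(P-\gamma l^2)(e^{tDF(e)}\xi)\,\d t
\]
is a quadratic form. It vanishes on the face, and $DF(e)\xi\cdot\nabla\chi=\gamma l^2-P$. Thus $Y_0=l+\chi$ satisfies $F\cdot\nabla Y_0=\gamma l^2+O(l|\xi|^2)$.

The matrix $DF(e)$ is stable on $\ker l$. Hence there is a positive definite form $\widetilde Q=\widetilde Q(\xi^\perp)$ with
\[
F\cdot\nabla\widetilde Q\le-|\xi^\perp|^2+C|\xi^\perp||\xi|^2\le-\tfrac12|\xi^\perp|^2+Cl^4.
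\]
Put $Y_\pm=Y_0(1\pm\Lambda'\widetilde Q)$. Where $\Lambda'|\xi|\le1$ and $|\xi|$ is small, the left-hand side of \eqref{nf} is at most
\[
Cl|\xi|^2-\tfrac14\Lambda'l|\xi^\perp|^2+C\Lambda'l^5,
\]
with $C$ independent of $\Lambda'$. Since $|\xi|^2\le C(l^2+|\xi^\perp|^2)$, a large $\Lambda'$ gives \eqref{nf}. The bound on $|F\cdot\nabla Y_\pm|$ follows from the same formulas.
\end{proof}

If $\gamma=0$, we are in the neutral case. Then we let $Y_+$ be the multiple of $Y$ or $1-Y$ for which $Y_+=l(1+O(|\xi|))$; see \eqref{Yl}. It satisfies $F\cdot\nabla Y_+=0$.

The linear form $vl-V$ in $M$ vanishes at $r$. It therefore lies in the range of the linearised drift: there is a linear form $\omega(M)$ with
\[
F\cdot\nabla\omega=vl-V+O(l|\xi|).
\]
This corrector averages over the active and dormant states. If trait 2 is rare, $\omega=0$.

\begin{lemma}\label{l:exp}
Let $Z$ be $Y_+$ or $Y_-$. For a smooth function $g$, put $f_g=g(Z)+g''(Z)\omega/(2K)$. At the states in $D_\eps$ with $M\ne0$,
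\[
\Lc f_g=g'(Z)\,F\cdot\nabla Z+\frac{vZ}{2K}g''(Z)+\mathcal E,
\]
where
\[
|\mathcal E|\le\frac{Cl}K\Big[\|g'\|+|\xi|\,\|g''\|+\Big(l|\xi|+\frac1K\Big)\|g'''\|+\frac lK\|g''''\|\Big].
\]
Here $\|\cdot\|$ is the supremum over the interval spanned by the values of $Z$ at the current state and at the states reachable in one jump.
\end{lemma}
\begin{proof}
Let $\partial^K_hZ$ be the increment of $Z$ under the jump $h$. If $h$ changes $M$, then $\beta_h=O(l)$ and $\partial_h^KZ=(l(h)+O(|\xi|))/K$. Otherwise $\partial_h^KZ=O(l/K)$. Hence $\Lc Z=F\cdot\nabla Z+O(l/K)$ and
\[
\sum_hK\beta_h(\partial_h^KZ)^2=\frac{V+O(l|\xi|)}K,\qquad\sum_hK\beta_h|\partial_h^KZ|^3=O(l/K^2).
\]
By Taylor's formula, $\Lc g(Z)=g'F\cdot\nabla Z+g''V/(2K)$ up to an admissible error. The product rule gives
\[
\Lc(g''(Z)\omega)=g''(vl-V)+O\big(l|\xi|\,\|g''\|+(l^2|\xi|+l/K)\|g'''\|+l^2\|g''''\|/K\big).
\]
Divide this by $2K$, add, and use $l=Z+O(l|\xi|)$.
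\end{proof}

\subsection{Containment}
We now allow any sign of $s$.

\begin{lemma}\label{l:cont}
The following hold uniformly in $N_0\in D_\eps$.
\begin{enumerate}
\item[(i)] $\E T_\eps\le CK^2$.
\item[(ii)] If $Q(N_0)\le\Lambda\eps^2/2$, then $\P(Q(N_{T_\eps})>\Lambda\eps^2)\le e^{-cK}$.
\item[(iii)] If $s<0$, or $s=0>\gamma$, and if $N_0\in D_\eps'$, then $\P(T_\eps<T_0)\le e^{-cK}$.
\item[(iv)] Let $s=0\ge\gamma$ and $l(N_0)\le\ell_0\le\ell_1\le\eps$, with $K\ell_1$ large. Let $T$ be the minimum of $T_\eps$ and the first time at which $l>\ell_1$. Then
\[
\E T\le CK\sqrt{\ell_0\ell_1},\qquad\P(l(N_T)>\ell_1)\le C\sqrt{\ell_0/\ell_1}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We begin with (iv). Apply Lemma~\ref{l:exp} to $Z=Y_+$ and $g(u)=\sqrt{u+k/K}-\sqrt{k/K}$, where $k$ is a large constant. Write $\widetilde Z=Z+k/K$. The first term of $\Lc f_g$ is nonpositive, and the second equals $-vZ/(8K\widetilde Z^{3/2})$. The ratio of $\mathcal E$ to the second term is $O(\eps+1/k+k/K)$. Also, $f_g\asymp Z/\sqrt{\widetilde Z}$. Before time $T$ we have $Z\ge c/K$, and therefore $\Lc f_g\le-c/(K\sqrt{\ell_1})$. Finally, $f_g(N_0)\le C\sqrt{\ell_0}$, and $f_g\ge c\sqrt{\ell_1}$ when $l>\ell_1$. Dynkin's formula gives both bounds.

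For (i), the case $s=0\ge\gamma$ follows from (iv). If $s\ne0$, then $\Lc l/s\ge l/2\ge c/K$ before time $T_\eps$. If $s=0<\gamma$, Lemma~\ref{l:exp} with $Z=Y_-$ and $g(u)=u^2$ gives $\Lc f_g\ge cl/K\ge c/K^2$. In both cases Dynkin's formula applies to a bounded function and yields (i).

Part (ii) follows from (i) and Lemma~\ref{l:bar} with $\Phi=Q$. For (iii), use in addition Lemma~\ref{l:bar} with $\Phi=l$, respectively $\Phi=Y_+$, and the levels $0.6\eps$ and $0.8\eps$.
\end{proof}

\section{Non-critical phases: proof of Theorem~\ref{t:main}(a) and (b)}\label{a:hyp}

Let $s\ne0$ in the setting of Section~\ref{a:local}. Since $l$ is linear, $\Lc l=s(n)l$ with $s(n)=s+O(|\xi|)$. We may assume that $|s(n)-s|\le|s|/2$ on $D_\eps$. By Dynkin's formula, $\E\int_0^{T_\eps}l(N_t)\d t$ is at most $C\eps$ if $s>0$, and at most $Cl(N_0)$ if $s<0$.

The function $\Xi=(Q+1/K)^{1/2}$ has bounded gradient, and its Hessian is $O(\sqrt K)$. So \eqref{Q} gives $\Lc\Xi\le-c|R|+Cl+CK^{-1/2}$. Therefore $I_t=\int_0^{t\wedge T_\eps}|N_{t'}-e|\,\d t'$ satisfies
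\begin{equation}\label{I}
\E I_t\le C\Big(|R_0|+\E\int_0^{T_\eps}l(N_{t'})\,\d t'+\frac{1+t}{\sqrt K}\Big).
\end{equation}
We also use the process
\begin{equation}\label{Z}
Z_t=Kl(N_t)\,e^{-\int_0^ts(N_{t'})\d t'},\qquad \d\langle Z\rangle_t\le CZ_t\,e^{-\int_0^ts(N_{t'})\d t'}\d t,
\end{equation}
which is a martingale when stopped at $T_\eps$.

\subsection{The first and second phases: growth of the mutant}

\begin{prop}\label{p:up}
In the setting of Theorem~\ref{t:main}, let $e=e_i$ and $s=s_j>0$. Then $\P(T_\eps<T_0)\to\varrho_j$. Given this event, $T_\eps-s^{-1}\log K$ is tight and, locally uniformly in $t\in\R$,
\[
\big(N_{s^{-1}\log K+t}\big)_t\Rightarrow\big(\psi(t+s^{-1}\log W)\big)_t.
\]
\end{prop}
\begin{proof}
Put $T=T_\eps\wedge\log^2K$. By \eqref{Z}, $\E(Z_T-Z_{t_0\wedge T})^2\le Ce^{-st_0/2}$ for all $t_0$. By Lemma~\ref{l:couple}, $Z_{t_0\wedge T}\Rightarrow e^{-st_0}l(\widehat N_{t_0})$. Letting $t_0\to\infty$, we see that $Z_T$ converges in law to the martingale limit of $\widehat N$. The mass that this limit puts at $0$ is $1-\varrho_j$. Lemma~\ref{l:couple} also gives $\liminf\P(Z_T=0)\ge1-\varrho_j$. Hence $\P(Z_T>0)\to\varrho_j$, and $Z_T\Rightarrow W$ given $Z_T>0$.

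Since $Z_T\le2\eps Ke^{-sT/2}$, on $\{Z_T>0\}$ we have $T=T_\eps$ with high probability. By Lemma~\ref{l:cont}(ii), we also have $l(N_T)=\eps+O(1/K)$ with high probability. Thus
\begin{equation}\label{Teps}
sT_\eps=\log(\eps K)-\log Z_T+O(I_T)+o(1),\qquad \E I_T\le C\eps+o(1).
\end{equation}
The events $\{T_\eps<T_0\}$ are nested and have the same limiting probability, so the choice of $\eps$ does not matter.

Next we claim that, locally uniformly in $t$,
\begin{equation}\label{unst}
\varphi_{t-s^{-1}\log l(n)}(n)\to\psi(t)\qquad\text{as }n\to e\text{ with }l(n)>0.
\end{equation}
The orbit of $n$ stays in $D_\eps$ until $l=\eps$. By the deterministic version of \eqref{I}, this takes time $s^{-1}\log(\eps/l(n))+O(\eps)$, which tends to infinity. Any limit of the exit points therefore has its whole backward orbit in $D_\eps$, and so lies on the local unstable manifold. It is thus the point $\psi(s^{-1}\log\eps+O(\eps))$ at which $l=\eps$. Consequently, every limit point of the left-hand side of \eqref{unst} has the form $\psi(t+O(\eps))$. As $\eps$ is arbitrary, \eqref{unst} follows.

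Now apply \eqref{lln} from time $T_\eps$ on. By \eqref{Teps}, the time from $T_\eps$ to $s^{-1}\log K+t$ is $t+s^{-1}\log(Z_T/\eps)+O(I_T)+o(1)$. Use \eqref{unst} with $n=N_{T_\eps}$, and let first $K\to\infty$ and then $\eps\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(a)]
By Theorem~\ref{t:ode}, $\psi(t)\to e_*$. For small $\beta$ and $\eps$, the $\beta$-ball around $e_*$ lies in the open orthant and does not meet $D_\eps$. The map $\beta\mapsto t_\beta$ is monotone, hence continuous outside a countable set. At its continuity points, Proposition~\ref{p:up} gives the stated probability and limit law. For the last assertion, apply Lemma~\ref{l:bar} to a quadratic Lyapunov function at $e_*$, which exists by Theorem~\ref{t:ode}(i).
\end{proof}

\subsection{The third phase: extinction of the resident}

\begin{prop}\label{p:down}
Let $s<0$. Then $c_\dagger=\lim_{t\to\infty}e^{|s|t}\P(\widehat N_t\ne0)$ exists in $(0,\infty)$. If $N_0\to e$ and $Kl(N_0)\to\infty$, then $N_{T_0}\to e$ in probability, and
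\[
|s|T_0-\log(c_\dagger Kl(N_0))\Rightarrow G.
\]
\end{prop}
\begin{proof}
Suppose that trait 1 is rare; the other case is the scalar analogue. The vector $\mathbf p(t)$ of the probabilities of survival up to time $t$, from one active or one dormant individual, solves $\dot{\mathbf p}=J^\top\mathbf p-(\lambda_1\mathbf p_1^2,0)^\top$. By the first moment bound, $\mathbf p=O(e^{st})$. If $r$ is the Perron vector of $J$, then $r\cdot\mathbf p$ has logarithmic derivative $s+O(e^{st})$. So $e^{-st}r\cdot\mathbf p$ has a positive limit. By variation of constants, $e^{-st}\mathbf p$ converges to a positive multiple of the coefficient vector of $l$. This defines $c_\dagger$. It also shows that if $l(\widehat N_0)\sim L\to\infty$, then $\widehat N$ is extinct at time $|s|^{-1}(\log(c_\dagger L)+t)$ with probability tending to $\exp(-e^{-t})$.

By Lemma~\ref{l:cont}(iii), applied for every $\eps$, we have $\sup_{t\le T_0}|N_t-e|\to0$ in probability. Fix $L$ and put $t_K=|s|^{-1}\log(Kl(N_0)/L)$. By \eqref{I}, $I_{t_K}\to0$ in probability. Stop $Z$ at time $t_K\wedge T_\eps$, or earlier if $I$ reaches $1$. By \eqref{Z}, the variance of the stopped value is at most $CZ_0e^{|s|t_K}=CZ_0^2/L$. Hence
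\[
\limsup_{K\to\infty}\P\big(|Kl(N_{t_K})/L-1|>2L^{-1/3}\big)\le CL^{-1/3}.
\]
Apply Lemma~\ref{l:couple} from time $t_K$ on, and let $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(b)]
By Theorem~\ref{t:ode}, $\psi(t)\to e_j$. The convergence is exponentially fast because $DF(e_j)$ is stable. Since $l_i(\psi)$ has logarithmic derivative $s_i+O(|\psi-e_j|)$, the limit $c_\psi$ exists and is positive.

Condition on the event in Proposition~\ref{p:up}; on its complement, the mutant dies out first. By that proposition and a diagonal argument, there are $t_K\to\infty$, with $t_K=o(\log K)$, such that the state $n_K$ at time $s_j^{-1}\log K+t_K$ satisfies
\[
n_K\to e_j\ \text{in probability},\qquad e^{|s_i|t_K}l_i(n_K)\Rightarrow c_\psi W^{-|s_i|/s_j}.
\]
Now use the Markov property and Proposition~\ref{p:down} at $e_j$. The terms containing $t_K$ cancel, and we obtain (b), together with $N_{\Tres}\to e_j$.
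\end{proof}

\section{The critical cases: proof of Theorem~\ref{t:main}(c)--(e)}\label{a:crit}

\subsection{The diffusive phase}
We treat two settings together.

In the \emph{local setting}, $s=0\ne\gamma$ at $e$, and we put
\[
X=\sqrt K\,l,\quad t_K=\sqrt K,\quad\Gc=\tfrac v2u\partial_u^2+\gamma u^2\partial_u,\quad u_\infty=\infty,\quad D=D_\eps.
\]
Measuring space in units of $\sqrt{v/|\gamma|}$ and time in units of $1/\sqrt{v|\gamma|}$ turns $\Gc$ into $\frac12u\partial_u^2\pm u^2\partial_u$.

In the \emph{neutral setting}, $e=e_i$, and we put
\[
X=Y,\quad t_K=K,\quad\Gc=\tfrac12A\partial_u^2+B\partial_u,\quad u_\infty=1.
\]
Here $D$ is a tube around $\Gamma$. Let $Q_\Gamma$ be the function $\chi_\Phi$ of \eqref{chi} with $\Phi=F\cdot F$. It is positive away from the equilibria, and $F\cdot\nabla Q_\Gamma=-F\cdot F$. Let $D$ be the part of $\{Q_\Gamma\le\eps\}$ lying in a small fixed compact neighbourhood of $\Gamma$ in the orthant. For small $\eps$, the process can leave $D$ only by making $Q_\Gamma$ exceed $\eps$, and Lemma~\ref{l:bar} applies to $Q_\Gamma$ with the levels $\eps/2$ and $\eps$. By \eqref{Yl}, $Y\asymp|M|$ on $D$.

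In both settings, $0$ is a regular singular point of \eqref{Utheta} with exponents $0$ and $1$. So $U_\theta$ is analytic on $[0,u_\infty)$ and depends smoothly on $\theta\in\R$. We have $U_\theta'>0$ if $\theta\ge0$, and the same holds on any given compact interval for small negative $\theta$. If $\gamma<0$ and $\theta>0$, let $\bar U_\theta(u)$ be the Laplace transform at $\theta$ of the extinction time of the diffusion started from $u$. It is positive and smooth on $(0,\infty)$, solves $\Gc\bar U_\theta=\theta\bar U_\theta$, and has $\bar U_\theta'<0$.

\begin{lemma}\label{l:test}
Let $U$ be smooth, with $U'\ne0$, near a compact interval $[u_1,u_2]\subset[0,u_\infty)$. Assume that $U(0)=0$ if $u_1=0$, and that $u_1=0$ in the neutral setting. Then there are functions $X_\pm=X(1+O(\eps))$ and $f_\pm=U(X_\pm)+O(XK^{-1/2})$ such that
\[
\pm\big(t_K\Lc f_\pm-(\Gc U)(X_\pm)\big)\le CXK^{-1/2}
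\]
at all states in $D$ with $X>0$ and $u_1\le X\le u_2$.
\end{lemma}
\begin{proof}
Consider the local setting, and suppose that $U'>0$. Put $X_\pm=\sqrt KY_\pm$, and let $f_\pm$ be the function $f_g$ of Lemma~\ref{l:exp} for $g(u)=U(\sqrt Ku)$ and $Z=Y_\pm$. Since $X$ is bounded, that lemma and \eqref{nf} give
\[
\pm\big(\sqrt K\Lc f_\pm-(\Gc U)(X_\pm)\big)\le X\big(CK^{-1/2}+C|\xi^\perp|-c\sqrt K|\xi^\perp|^2\big)\le CXK^{-1/2}.
\]
If $U'<0$, interchange $Y_+$ and $Y_-$.

In the neutral setting, extend $U$ smoothly and put $g=U\circ Y$ and $\Phi=\frac12\sum_h\beta_h\,h\cdot(\nabla^2g)h$. Then $F\cdot\nabla g=0$ and $\Phi\circ\Pi=(\Gc U)(Y)$. The functions $g$, $\Phi$ and $\chi_\Phi$ all vanish on the face. Let $f_\pm=g+\chi_\Phi/K$ and $X_\pm=Y$. Taylor's formula and \eqref{chi} give $K\Lc f_\pm=(\Gc U)(Y)+O(Y/K)$. The remainder carries the factor $Y$ because, for each jump, either its rate or the relevant derivative vanishes on the face.
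\end{proof}

Let $T^u$ be the first time at which $X$ reaches or crosses the level $u$. In the neutral setting we stop the process when it leaves $D$.

\begin{prop}\label{p:diff}
Let $N_0\to e$.
\begin{enumerate}
\item[(i)] If $X_0>0$ and $\limsup X_0<u<u_\infty$, then for $\theta\ge0$,
\[
\E\big[e^{-\theta T^u/t_K};\,T^u<T_0\big]\sim\frac{U_\theta(X_0)}{U_\theta(u)}.
\]
The probability of leaving $D$ before time $T^u\wedge T_0$ is at most $e^{-cK}$.
\item[(ii)] If $\gamma<0$ and $X_0\to u_0>u>0$, then for $\theta>0$,
\[
\E e^{-\theta T^u/t_K}\to\bar U_\theta(u_0)/\bar U_\theta(u).
\]
\end{enumerate}
\end{prop}
\begin{proof}
(i) Fix a small $\eta>0$. On $[0,u]$, let $f_+$ be given by Lemma~\ref{l:test} for $U_{\theta-\eta}$, and $f_-$ for $U_{\theta+\eta}$. Both vanish on the face. Since $U_{\theta\mp\eta}(X)\asymp X$, for large $K$ we have
\[
t_K\Lc f_+\le\theta f_+-c\eta X,\qquad t_K\Lc f_-\ge\theta f_-.
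\]
Let $T$ be the minimum of $T^u$, $T_0$ and the exit time from $D$. The first inequality with $\theta=0$ shows that $\E T=O(K^2)$. By Lemma~\ref{l:bar}, $N_T\notin D$ has probability at most $e^{-cK}$, which is $o(X_0)$. Up to time $T$, the process $e^{-\theta t/t_K}f_+(N_t)$ is a supermartingale and $e^{-\theta t/t_K}f_-(N_t)$ is a submartingale. By optional stopping, the expectation in (i) lies between
\[
(1-C\eps-o(1))\frac{U_{\theta+\eta}(X_0)}{U_{\theta+\eta}(u)}\qquad\text{and}\qquad(1+C\eps+o(1))\frac{U_{\theta-\eta}(X_0)}{U_{\theta-\eta}(u)}.
\]
Let $\eps\downarrow0$ and then $\eta\downarrow0$, noting that $U_{\theta\pm\eta}/U_\theta\to1$ uniformly on $(0,u]$.

(ii) Let $u'>u_0$ and $T=T^u\wedge T^{u'}$. The same argument with $\bar U_{\theta\mp\eta}$ on $[u,u']$ gives $\E[e^{-\theta T/t_K}\bar U_\theta(X_T)]\to\bar U_\theta(u_0)$. By (i), $\limsup\P(T^{u'}<T^u)\le U_0(u_0)/U_0(u')$. This tends to zero as $u'\to\infty$, because $U_0'(u)=e^{|\gamma|u^2/v}$.
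\end{proof}

We need one more estimate in the local setting, for large values of $X$. Apply Lemma~\ref{l:exp} to $g(u)=1/u$, with $Z=Y_-$ if $\gamma>0$ and $Z=Y_+$ if $\gamma<0$. This gives $\Lc f_g=-Z^{-2}F\cdot\nabla Z+O(X^{-2})$. By Lemma~\ref{l:nf}, there is therefore a constant $u_*$ such that
\begin{equation}\label{far}
f_g\asymp\frac{\sqrt K}X\quad\text{and}\quad\frac{\Lc f_g}\gamma\le-\frac14\qquad\text{on }D_\eps\cap\{X\ge u_*\}.
\end{equation}

\subsection{Proof of (c)}
By Theorem~\ref{t:ode}, $\psi(t)\to e_j$. Condition on the event in Proposition~\ref{p:up}. By a diagonal argument, there is a deterministic time of order $\log K$ at which the state $n_K$ satisfies $n_K\to e_j$ and $\sqrt Kl_i(n_K)\to\infty$ in probability. We restart from $n_K$ in the local setting at $e=e_j$. Here $\gamma=\gamma_i<0$ by \eqref{signs}. By Lemma~\ref{l:cont}(iii), $\sup_{t\le T_0}|N_t-e_j|\to0$ in probability. In particular, the mutant fixes with high probability.

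Take $u_0$ large and $u$ small, and split $T_0$ into three parts.
\begin{itemize}
\item By \eqref{far} and Dynkin's formula, $\E[T^{u_0}\wedge T_\eps]\le C\sqrt K/u_0$.
\item By Proposition~\ref{p:diff}(ii), the time needed to pass from $u_0$ to $u$, divided by $\sqrt K$, has limiting Laplace transform $\bar U_\theta(u_0)/\bar U_\theta(u)$.
\item By Lemma~\ref{l:cont}(iv) with $\ell_0=u/\sqrt K$ and $\ell_1=1/\sqrt K$, the remaining time is at most $u^{1/4}\sqrt K$, except with probability $Cu^{1/4}+o(1)$.
\end{itemize}
Letting $u_0\to\infty$ and $u\downarrow0$ gives $\E e^{-\theta T_0/\sqrt K}\to\bar U_\theta(\infty)$. This is the Laplace transform of $\zeta_-/\sqrt{v_i|\gamma_i|}$. \qed

\subsection{Proof of (d) and (e)}
We work at $e=e_i$, in the local setting for (d) and in the neutral setting for (e). In (d) we have $\gamma=\gamma_j>0$ and $X_0=K^{-1/2}$. In (e) we have $X_0\sim d_j/K$ by \eqref{Yl}.

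We first show the following. Given $T^u<T_0$, with probability $1-o_u(1)$ the mutant fixes within a further time $o_u(1)t_K$, and $N_{\Tres}$ lies in any prescribed neighbourhood of $e_j$. Here $o_u(1)$ denotes a quantity whose upper limit as $K\to\infty$ tends to zero as $u\uparrow u_\infty$. The conditioning event has probability at least $c/K$, so we can ignore events of probability $e^{-cK}$.

In case (d), run the process from time $T^u$ until $X\le\sqrt u$ or $N\notin D_\eps$. By \eqref{far}, this takes expected time at most $C\sqrt K/u$, and the first alternative has probability at most $C/\sqrt u$. Otherwise, by Lemma~\ref{l:cont}(ii), the process reaches the compact set $\{\eps\le l\le2\eps,\ Q\le\Lambda\eps^2\}$, on which both traits are present. By Theorem~\ref{t:ode}(ii), compactness and \eqref{lln}, it then enters the set $D'_{\eps'}$ around $e_j$ within bounded time with high probability, for any given $\eps'>0$. By Lemma~\ref{l:cont}(iii), trait $i$ dies out before the process leaves $D_{\eps'}$. This takes time $O(\log K)$, since $e^{|s_i|t/2}l_i(N_t)$ is a supermartingale on $D_{\eps'}$.

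In case (e), the tube $D$ can be taken arbitrarily thin, so $N_{T^u}\to e(u)$ in conditional probability. For $u$ close to $1$, this point lies in the interior of the set $D'_{\eps'}$ around $e_j$, and $l_i(e(u))\le C(1-u)$. The claim follows from Lemma~\ref{l:cont}(ii) and (iv) at $e_j$, with $\ell_0=2C(1-u)$ and $\ell_1=\eps'$.

Conversely, outside an event of probability $e^{-cK}$, fixation requires $T^u<T_0$ and $T^u\le\Tres$. Proposition~\ref{p:diff}(i) and $U_\theta(X_0)\sim X_0$ now give, for $\theta\geq0$,
\[
\frac{1-o_u(1)}{U_\theta(u)}\le\frac1{X_0}\E\big[e^{-\theta\Tres/t_K};\Fix\big]\le\frac{1+o(1)}{U_\theta(u)}.
\]
Letting $u\uparrow u_\infty$, we see that the middle term converges to $1/U_\theta(u_\infty)$. For $\theta=0$ this gives the fixation probabilities, because
\[
U_0(\infty)=\int_0^\infty e^{-\gamma u^2/v}\,\d u=\frac12\sqrt{\frac{\pi v}\gamma}\quad\text{in (d)},\qquad U_0(1)=\int_0^1e^{-\int_0^u2B/A}\,\d u\quad\text{in (e)}.
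\]
The conditional Laplace transform of $\Tres/t_K$ converges to $U_0(u_\infty)/U_\theta(u_\infty)$, which gives the limit laws. The claim above also shows that $N_{\Tres}\to e_j$ given $\Fix$. \qed

\section{Unsuccessful mutants: proof of Theorems~\ref{t:main}(f) and \ref{t:fail}}\label{a:ld}

In case (f), either $s_j<0$, or $s_j=0$ and $\gamma_j<0$. So Lemma~\ref{l:cont}(iii) at $e_i$ gives the first assertion of (f), and also $\P(\Fix)\le e^{-cK}$.

To identify the rate we use the Freidlin--Wentzell method \cite{FW84} and the following theorem \cite[Theorem 5.1]{SW95}. If the logarithms of the finitely many rates $\beta_h$ are bounded and Lipschitz, then on any finite time interval $N$ satisfies the large deviation principle with speed $K$ and rate function $\mathcal I$, uniformly for initial states in compact sets. By modifying the rates elsewhere, we can apply this to our process as long as it stays in a compact subset of $(0,\infty)^3$.

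\subsection{The lower bound}
Near the boundary we prescribe the jumps. Suppose that the state lies in a fixed bounded set and that there are $k$ individuals of some type. Then a birth, death or resuscitation available to this type is the next jump with probability at least $ck/K$. (For deaths we use only the active types.) The same holds for a switch to dormancy if $x+z$ is bounded below. During a run of $k'$ jumps of the same kind, the number $k$ takes distinct values, so the run has probability at least $(c/K)^{k'}k'!$. For $k'\le C\eta K$ this is at least $e^{-CK\eta\log(1/\eta)}$. Waking all dormant residents and then removing all residents shows in the same way that $\P(\Fix)\ge e^{-CK}$.

Assume that $\Vc<\infty$. For small $\eta$, take a path $\mathbf n$ that is admissible for $\Vc_\eta$ and has action at most $\Vc+\eta$. By \eqref{S}, a path that raises $S$ from $L_0$ to $L$ has action at least $\theta_0(L-L_0)$. So $\mathbf n$ lies in a bounded set that does not depend on $\eta$.

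We steer the process from $N_0$ to a lattice point nearest to $\mathbf n(0)$. To do so, we add $\lceil4\eta K\rceil$ active individuals of each trait by births, adjust $y$ by switches or resuscitations, and then adjust $x$ and $z$ by deaths. Next, the process follows $\mathbf n$ closely with probability at least $e^{-K(\Vc+\eta+o(1))}$. Finally we remove the remaining $O(\eta K)$ residents by at most two further runs. Letting $\eta\downarrow0$ gives
\[
\liminf_{K\to\infty}K^{-1}\log\P(\Fix)\ge-\Vc.
\]

\subsection{The upper bound}
Fix a small $\eta$, and choose $\eps$ so that $D_\eps$ lies within distance $\eta/2$ of $e_i$. Let $\mathcal T$ be the set on which trait $i$ has density at most $\eta$, together with the closed $\eta$-ball around $e_*$ if $e_*$ exists. In case (f) it exists only if $s_1,s_2<0$.

By Lemma~\ref{l:cont}(iii), the expected number of passages from $D'_\eps$ to the complement of $D_\eps$ with the mutant alive is at most $1$. Hence
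\[
\P(\Fix)\le\sup_{|n-e_i|\le\eta}\P_n(N\text{ hits }\mathcal T\text{ before }D'_\eps).
\]
Let $\Theta$ be large. By \eqref{S} and Dynkin's formula for $e^{\theta_0KS}$, there is $L$ such that, for any fixed $t_0$, $S$ exceeds $L$ before time $t_0$ with probability at most $e^{-\Theta K}$ for large $K$. By Section~\ref{a:ode}, every orbit starting in $\{S\le L\}$, including the orbits on the faces, enters the interior of $\mathcal T\cup D'_\eps$ relative to the orthant. By compactness and \eqref{lln}, there is $t_1$ such that from any state in $\{S\le L\}$, the process avoids $\mathcal T\cup D_\eps'$ up to time $t_1$ with probability at most $e^{-cK}$. Take for $t_0$ a large multiple of $t_1$. By the Markov property,
\[
\P(\Fix)\le2e^{-\Theta K}+\sup_{|n-e_i|\le\eta}\P_n(E),
\]
where $E$ is the event that $N$ hits $\mathcal T$ by time $t_0$, and before $S$ exceeds $L$.

We move $E$ away from the boundary. Let $0<d<\eta/4$ and $\mathbf d=K^{-1}\lceil dK\rceil(1,1,1)$. The rates are polynomials with nonnegative coefficients, so on bounded subsets of the orthant
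\[
\beta_h(n)\le\beta_h(n+\mathbf d)\le\beta_h(n)+Cd.
\]
Compare the likelihood of a path, stopped on hitting $\mathcal T$, with that of its translate by $\mathbf d$. This gives $\P_n(E)\le e^{CdKt_0}\,\P_{n+\mathbf d}(E+\mathbf d)$, where $E+\mathbf d$ is the event that the process follows one of these translates.

The translated paths lie in a compact subset of $(0,\infty)^3$. They start within $2\eta$ of $e_i$. They end either with trait $i$ at density at most $2\eta$, or within $2\eta$ of $e_*$. A continuous path of the second kind can be prolonged by a segment of action $O(\eta)$ to the unstable branch of $e_*$ that leads to $e_j$; see Theorem~\ref{t:ode}(iii). Following that branch costs nothing. So in either case the action is at least $\Vc_{2\eta}-C\eta$. The large deviation upper bound yields
\[
\limsup_{K\to\infty}K^{-1}\log\P(\Fix)\le-\min\{\Theta,\ \Vc_{2\eta}-C\eta-C'd\,t_0\},
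\]
where $C'$ may depend on $L$. Let $d\downarrow0$, $\Theta\to\infty$ and $\eta\downarrow0$, in this order. We obtain $\limsup K^{-1}\log\P(\Fix)\le-\Vc$. Since $e^{-CK}\le\P(\Fix)\le e^{-cK}$, the two bounds also show that $0<\Vc<\infty$. This completes the proof of Theorem~\ref{t:main}. \qed

\subsection{Proof of Theorem~\ref{t:fail}}
By Lemma~\ref{l:couple}, $\P(\Tmut\le t)\to\P(\widehat N^j_t=0)$ for each $t$. On $\{\Tmut\le t\}$, with high probability, the invasion fails and $N_{\Tmut}$ is close to $e_i$. As $t\to\infty$, $\P(\widehat N^j_t=0)$ increases to $1-\varrho_j$. By Theorem~\ref{t:main}, this is the limiting probability of failure in every case. Both assertions follow. \qed

\begin{thebibliography}{BCFMT16}
\bibitem[AN72]{AN72} {\sc K. B. Athreya} and {\sc P. E. Ney}, \emph{Branching Processes}, Springer (1972).
\bibitem[B75]{B75} {\sc A. D. Barbour}, The duration of the closed stochastic epidemic, \emph{Biometrika} {\bf 62}, 477--482 (1975).
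\bibitem[BBEG26]{BBEG26} {\sc V. Bansaye, N. Belmabrouk, X. Erny} and {\sc S. Girel}, Invasion dynamics with vanishing fitness for a quasi-critical birth-death process, arXiv:2609.15269 (2026).
\bibitem[BCFMT16]{BCFMT16} {\sc S. Billiard, P. Collet, R. Ferri\`ere, S. M\'el\'eard} and {\sc V. C. Tran}, The effect of competition and horizontal trait inheritance on invasion, fixation, and polymorphism, \emph{J. Theoret. Biol.} {\bf 411}, 48--58 (2016).
\bibitem[BEM22]{BEM22} {\sc V. Bansaye, X. Erny} and {\sc S. M\'el\'eard}, Sharp approximation and hitting times for stochastic invasion processes, arXiv:2212.14320 (2022).
\bibitem[BHKK15]{BHKK15} {\sc A. D. Barbour, K. Hamza, H. Kaspi} and {\sc F. C. Klebaner}, Escape from the boundary in Markov population processes, \emph{Adv. Appl. Probab.} {\bf 47}, 1190--1211 (2015).
\bibitem[BLT26]{BLT26} {\sc J. Blath, B. Le Duigou} and {\sc A. T\'obi\'as}, The interplay of selection and dormancy in a Moran model can lead to coexistence of types, arXiv:2602.24106 (2026).
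\bibitem[BPT23]{BPT23} {\sc J. Blath, T. Paul} and {\sc A. T\'obi\'as}, A stochastic adaptive dynamics model for bacterial populations with mutation, dormancy and transfer, \emph{ALEA} {\bf 20}, 313--357 (2023).
\bibitem[BT20]{BT20} {\sc J. Blath} and {\sc A. T\'obi\'as}, Invasion and fixation of microbial dormancy traits under competitive pressure, \emph{Stochastic Process. Appl.} {\bf 130}, 7363--7395 (2020).
\bibitem[BT21]{BT21} {\sc J. Blath} and {\sc A. T\'obi\'as}, The interplay of dormancy and transfer in bacterial populations: Invasion, fixation and coexistence regimes, \emph{Theor. Popul. Biol.} {\bf 139}, 18--49 (2021). Numbering follows arXiv:2007.02805, version of 25 May 2021.
\bibitem[C06]{C06} {\sc N. Champagnat}, A microscopic interpretation for adaptive dynamics trait substitution sequence models, \emph{Stochastic Process. Appl.} {\bf 116}, 1127--1160 (2006).
\bibitem[DL06]{DL06} {\sc R. G. Dolgoarshinnykh} and {\sc S. P. Lalley}, Critical scaling for the SIS stochastic epidemic, \emph{J. Appl. Probab.} {\bf 43}, 892--898 (2006).
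\bibitem[EK86]{EK86} {\sc S. N. Ethier} and {\sc T. G. Kurtz}, \emph{Markov Processes: Characterization and Convergence}, Wiley (1986).
\bibitem[Fa83]{F83} {\sc K. J. Falconer}, Differentiation of the limit mapping in a dynamical system, \emph{J. London Math. Soc.} {\bf 27}, 356--372 (1983).
\bibitem[Fe79]{Fe79} {\sc N. Fenichel}, Geometric singular perturbation theory for ordinary differential equations, \emph{J. Differential Equations} {\bf 31}, 53--98 (1979).
\bibitem[Fo18]{F18} {\sc E. Foxall}, Extinction time of the logistic process, arXiv:1805.08339 (2018).
\bibitem[FW84]{FW84} {\sc M. I. Freidlin} and {\sc A. D. Wentzell}, \emph{Random Perturbations of Dynamical Systems}, Springer (1984).
\bibitem[G77]{G77} {\sc B. S. Goh}, Global stability in many-species systems, \emph{Amer. Nat.} {\bf 111}, 135--143 (1977).
\bibitem[K91]{K91} {\sc G. S. Katzenberger}, Solutions of a stochastic differential equation forced onto a manifold by a large drift, \emph{Ann. Probab.} {\bf 19}, 1587--1628 (1991).
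\bibitem[L05]{L05} {\sc A. Lambert}, The branching process with logistic growth, \emph{Ann. Appl. Probab.} {\bf 15}, 1506--1535 (2005).
\bibitem[M70]{M70} {\sc R. MacArthur}, Species packing and competitive equilibrium for many species, \emph{Theor. Popul. Biol.} {\bf 1}, 1--11 (1970).
\bibitem[PQ07]{PQ07} {\sc T. L. Parsons} and {\sc C. Quince}, Fixation in haploid populations exhibiting density dependence II: The quasi-neutral case, \emph{Theor. Popul. Biol.} {\bf 72}, 468--479 (2007).
\bibitem[PR17]{PR17} {\sc T. L. Parsons} and {\sc T. Rogers}, Dimension reduction for stochastic dynamical systems forced onto a manifold by large drift: a constructive approach with examples from theoretical biology, \emph{J. Phys. A} {\bf 50}, 415601 (2017).
\bibitem[S84]{S84} {\sc J. Smillie}, Competitive and cooperative tridiagonal systems of differential equations, \emph{SIAM J. Math. Anal.} {\bf 15}, 530--534 (1984).
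\bibitem[SW95]{SW95} {\sc A. Shwartz} and {\sc A. Weiss}, \emph{Large Deviations for Performance Analysis}, Chapman \& Hall (1995).
\end{thebibliography}
\end{document}
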